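\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\G{\tilde{\mathfrak{G}}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\bF{\mathbf{F}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\def\bN{\mathbf{N}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\Lk{\mathop{\rm Lk}\nolimits}
\def\sset{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Higher finiteness of arithmetic Kac--Moody groups]{Higher finiteness of $E_{10}(\Z)$ and other arithmetic Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20G44; Secondary: 20E42, 20F65}

\begin{abstract}
Tits' presentation of a Kac--Moody group has infinitely many
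relations, but over $\Z$ finitely many of them often suffice.  We show
that this finiteness continues into higher degrees.  Suppose every
subdiagram with at most $n$ nodes is spherical.  Then the Kac--Moody
group over a ring of $S$-integers in a number field has type
$F_{n-1}$, provided that $n\leq4$, or that $n\leq6$ and the diagram is
simply laced, or that the ring has no small residue fields.  In
particular $E_{10}(\Z)$ has type $F_5$, and $E_{10}(\Z[1/N])$ has type
$F_7$ for suitable $N$.  When there are no small residue fields we
also find the exact finiteness length of the Borel subgroup.
\end{abstract}
\maketitle

\noindent
To each generalized Cartan matrix $A$, Tits \cite{Tits87} attached a
functor $\G_A$ from commutative rings to groups.  (We use the simply
connected root datum.)  Its definition has a family of relations for
each prenilpotent pair of real roots, and these are very numerous.
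For $E_{10}$, Allcock \cite{Allcock-pairs} showed that the number of
Weyl orbits of pairs with inner product $k$ grows at least like $k^7$.
Yet nearly all the relations are redundant, and $\G_{E_{10}}(\Z)$ is
finitely presented \cite{Allcock-amalgams}\cite{Allcock-Carbone}.

For an ordinary arithmetic group, finite presentability is only the
beginning.  A group has \emph{type $F_m$} if it has a classifying
space with finite $m$-skeleton, so $F_1$ is finite generation and
$F_2$ is finite presentability.  Arithmetic groups have type $F_m$ for
all $m$, that is, type $F_\infty$ \cite{BS73}.  Our subject is how
much of this survives for their Kac--Moody analogues.

Let $\K$ be a number field, $\cO_\K$ its ring of integers, and $R$ a
ring of $S$-integers in $\K$, for example $\cO_\K$ itself.  For each
nonzero prime $\p$ of $R$ let $G_\p$ be the image of $\G_A(R_\p)$ in
$\G_A(\K)$.  The arithmetic Kac--Moody group is
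$$
G_A(R):=\bigcap_\p G_\p\sset\G_A(\K).
$$
One calls $A$ \emph{$n$-spherical} if every subdiagram with at most
$n$ nodes has finite Weyl group.  For example, $E_{10},E_{11},\dots$
are $8$-spherical.  Here is the main result.

\begin{theorem}
\label{thm-main}
Suppose $A$ is $n$-spherical, $n\geq2$, and one of the following holds:
\begin{enumerate}
\item[(i)] $n\leq4$;
\item[(ii)] $n\leq6$ and $A$ is simply laced;
\item[(iii)] every residue field $R/\p$ has at least $q_0$ elements,
  where $q_0$ is a constant depending only on $n$.
\end{enumerate}
Then $G_A(R)$ has type $F_{n-1}$.
\end{theorem}

No symmetrizability is needed, and no assumption on the class group.
The degree $2$ part of the proof identifies $G_A(\Z)$ with Tits'
group, so the theorem applies to that too.

\begin{corollary}
\label{cor-E10}
If $A$ is $3$-spherical then $\G_A(\Z)\to G_A(\Z)$ is an isomorphism.
So $E_{10}(\Z)$, in either sense, has type $F_5$.  If $N$ is divisible
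by all sufficiently small primes then $G_{E_{10}}(\Z[1/N])$ has type
$F_7$.
\end{corollary}

For the Borel subgroup $B_A(R)$, meaning the intersection of $G_A(R)$
with the standard Borel subgroup of $\G_A(\K)$, the degree $n-1$ is
exactly right.

\begin{theorem}
\label{thm-Borel}
Suppose $A$ is $n$-spherical, $n\geq2$, and {\rm(iii)} holds.  Then
$B_A(R)$ has type $F_{n-1}$.  If $A$ is not $(n+1)$-spherical then
$B_A(R)$ does not have type $FP_n$.
\end{theorem}

Higher finiteness of Kac--Moody groups has been studied mainly over
finite fields.  Abramenko \cite{Abramenko} obtained type $F_{n-1}$
over large finite fields, for diagrams with $n+1$ nodes whose proper
subdiagrams are classical.  Marchionna \cite{Marchionna} recently
removed the restriction on the number of nodes, and obtained type
$FP_{n-1}(\Q)$ without the restriction to classical subdiagrams.
Witzel \cite{Witzel} settled the affine case over all finite fields.
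For indefinite diagrams over other rings, the results we know of stop
at degree $2$.  They include the presentations cited above, the theorem
of Marquis and M\"uhlherr \cite{MM} that for $2$-spherical $A$ Tits'
group over a valuation ring (with a mild condition on the residue
field) embeds in the group over the fraction field, and Corveleyn's
presentations of Borel subgroups over valuation rings
\cite{Corveleyn}.  The negative half of theorem~\ref{thm-Borel} is a
relative of the theorem of Bux, Mohammadi and Wortman \cite{BMW} that
${\rm SL}_{n+1}(\Z[t])$ does not have type $FP_n$.

We let $G_A(R)$ act on the pairs of chambers in the twin building over
$\K$ that remain opposite modulo every prime.  Filtering a twin
building by codistance is an established technique
\cite{Abels}\cite{Abramenko}\cite{DM}, and reduction modulo a single
prime was used in \cite{MM} and \cite{Corveleyn}.  There are two
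difficulties in our setting.  First, the links in the filtration carry
a condition at each of infinitely many primes.  We reduce to finitely
many primes by an approximation argument, whose main input is that
finitely generated nilpotent groups have type $F_\infty$.  Second, at
small primes the links are not spherical.  We get around this by
descending in both halves of the twin building at once, after which
half the expected connectivity is enough.

\section{Descent}
\label{sec-descent}

\noindent
We refer to \cite{AB} for twin buildings and \cite{Marquis} for
Kac--Moody groups.  Write $I$ for the set of nodes, $W$ for the Weyl
group, $\bT$ for the torus, and $G=\G_A(\K)$.  The twin building has
halves $\Delta_\pm=G/B^\pm$.  The codistance of $(gB^+,hB^-)$ is the
$w\in W$ with $g^{-1}h\in B^+wB^-$.  We put
$\cC=\Delta_+\times\Delta_-$ and $x_0=(B^+,B^-)$.

A \emph{type} is a pair $J=(J_+,J_-)$ of subsets of $I$, regarded as a
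subset of $I\sqcup I$.  A \emph{residue} of type $J$ in $\cC$ is a
product $\cR_+\times\cR_-$ of residues of types $J_+$ and $J_-$.  Its
rank is $|J|$, it is a \emph{panel} if $|J|=1$, and it is
\emph{one-sided} if $J_+$ or $J_-$ is empty.  Let $s\cdot w$ mean $sw$
or $ws$, according to whether $s$ is in the first or second copy of
$I$, and call $s$ a \emph{descent} of $w$ if $s\cdot w<w$.  On an
$s$-panel the codistance takes two values $w$ and $s\cdot w$.  So on a
residue of type $J$ its values form a double coset $W_{J_+}wW_{J_-}$.
Just one element of this double coset has no descent in $J$, and it is
the least element in the Bruhat order.

For spherical $J\sset I$, let $\bL_J$ be the split reductive group
over $\Z$ with torus $\bT$ and root system $\Phi_J$.  Let $\bU_J$ be
its positive unipotent subgroup and $\bF_J$ its flag scheme.  We
identify the standard $J$-residue of $\Delta_-$ with $\bF_J(\K)$, and
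$\bU_J$ with the big cell in $\bF_J$.  If $\cO$ is local or $\cO=\Z$,
then $\bL_J(\cO)$ is generated by $\bT(\cO)$ and root elements.

Now we define reduction modulo $\p$.  Since ${\rm SL}_2(R_\p)$ is
transitive on $\mathbb{P}^1(\K)$, the group $G_\p$ is transitive on
$\Delta_+$ and on $\Delta_-$.  For $g\in\G_A(R_\p)$, send $gB^\pm$ to
$\bar gB^\pm$, where $\bar g$ is the image of $g$ in $\G_A(R/\p)$.  To
see that this is well defined, take the standard $\Z$-forms of the
integrable modules with fundamental highest weights.  Tits' group over
any ring acts on their base changes, because his relations are
polynomial identities that can be checked over $\mathbb{C}$.  By the
Bruhat decomposition, $B^+$ over any field is the stabilizer of the
highest weight lines.  So $g\in B^+$ implies $\bar g\in B^+$, and
symmetrically for $B^-$.  The same modules show that
\begin{equation}
\label{eq-torus}
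G_\p\cap\bT(\K)=\bT(R_\p).
\end{equation}
On $\bF_J(\K)=\bF_J(R_\p)$ our map is the usual reduction.

For $x\in\cC$ let $\delta_\p(x)$ be the codistance of its reduction,
and $\delta_0(x)$ its own codistance.  The function $\delta_\p$ is
$G_\p$-invariant.  So $G_A(R)$ preserves all these functions.

\begin{lemma}
\label{lem-reduction}
\leavevmode
\begin{enumerate}
\item[(a)] For each $x$, we have $\delta_\p(x)=\delta_0(x)$ for almost all $\p$.
\item[(b)] A one-sided residue of spherical type $J$ can be identified
  with $\bF_J(\K)$ in such a way that $\delta_0$ is least exactly on
  $\bU_J(\K)$, and $\delta_\p$ is least exactly on $g_\p\bU_J(R_\p)$.
  Here $g_\p\in\bL_J^{\rm ad}(\K)$, and $g_\p=1$ for almost all $\p$.
\item[(c)] Every panel has a point where $\delta_0$ and all the
  $\delta_\p$ take the smaller of their two values.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Birkhoff decomposition, $x=g(B^+,wB^-)$ for some $g\in G$.
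Since $g$ is a word in the generators, it lies in almost every $G_\p$.

(b) By symmetry we may take the residue to be $\{c_+\}\times\cR$.  Over
any field, a spherical residue has a unique chamber $\pi$ of greatest
codistance from $c_+$, and the chambers of least codistance are those
opposite $\pi$ in the residue \cite[\S5.8]{AB}.  So some $g\in G$
carries the standard residue to $\cR$, and the big cell to the set
where $\delta_0$ is least.  Likewise, some element of $G_\p$ carries
the standard residue to $\cR$, and $\bU_J(R_\p)$ to the set where
$\delta_\p$ is least.  The two identifications differ by an element of
the standard parabolic subgroup, which acts through
$\bL_J^{\rm ad}(\K)$.  For almost all $\p$ we have $g\in G_\p$ and
$\delta_\p(c_+,\pi)=\delta_0(c_+,\pi)$, and then $g$ serves for both.

(c) This follows from (b) and strong approximation for the additive
group.
\end{proof}

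A \emph{bound} on a residue $\cR$ is a family $\cI=(\cI_\p)$, indexed
by all primes including $0$, with the following properties.  Each
$\cI_\p$ is a nonempty subset of the double coset $\delta_\p(\cR)$,
closed downward in the Bruhat order, and $\cI_0\sset\cI_\p$ for almost
all $\p$.  It defines the set
$$
\Omega(\cI)=\{x\in\cR:\delta_\p(x)\in\cI_\p\hbox{ for all }\p\}.
$$
There is a least bound, where each $\cI_\p$ is a singleton, and a
greatest, for which $\Omega=\cR$.  If a smaller residue $\cS$ meets
$\Omega(\cI)$, then the intersection is defined by a bound on $\cS$.

A \emph{step} enlarges a bound by adding one element $w$ to one
$\cI_\p$.  We will write $D$ for the set of descents of $w$ in the
type of $\cR$; it is nonempty.  One can pass from any bound to any
larger one by steps and increasing unions, enlarging the sets with
$\p\neq0$ first and $\cI_0$ afterwards.  By
lemma~\ref{lem-reduction}(a), the sets $\Omega(\cI)$ respect these
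unions.

To avoid shifts of indices, we say that a space has \emph{level
${}\geq k$} if it is $(k-2)$-connected.  So levels $0$, $1$, $2$, $3$
mean arbitrary, nonempty, connected and simply connected, and levels
add under joins.  Up to homotopy, coning off a subcomplex of level
${}\geq k$ attaches cells of dimension ${}\geq k$.  If $X'$ is obtained
from $X$ by attaching such cells, then level ${}\geq k$ passes from
$X'$ to $X$, and level ${}\geq k+1$ passes from $X$ to $X'$.

Let $\cR$ have type $J$, and let $\cT$ be a family of subsets of $J$
that is closed under taking subsets.  For $\Omega\sset\cR$ we write
$X(\Omega)$ for (the realization of) the poset of residues that meet
$\Omega$ and have type in $\cT$.  When $\cT$ consists of all proper
subsets of $J$, we write $\Lk(\Omega)$ instead.  If $\cR$ is spherical
then $\Lk(\Omega)$ is the subcomplex of a spherical building generated
by the chambers in $\Omega$.

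\begin{lemma}
\label{lem-descent}
Suppose a step enlarges $\Omega$ to $\Omega'$.  Then $X(\Omega')$ is
obtained from $X(\Omega)$ by successively coning off joins
$\Lk(\Omega'\cap\cS)*N$.  Here $\cS$ runs over the residues that meet
$\Omega'-\Omega$ and have type $J'\in\cT$ disjoint from $D$, and $\Lk$
is formed in $\cS$.  The space $N$ is homotopy equivalent to the
simplicial complex of nonempty $D'\sset D$ with $J'\cup D'\in\cT$.
\end{lemma}

\begin{proof}
Suppose the step adds $w$ to $\cI_\p$, and that a residue $\cS$ of
type $J'$ contains $x\in\Omega'-\Omega$.  So $\delta_\p(x)=w$.  If $J'$
contains some $s\in D$, apply lemma~\ref{lem-reduction}(c) to the
$s$-panel of $x$.  This lowers $\delta_\p$ and raises no $\delta_\q$, so
$\cS$ meets $\Omega$.  If $J'$ misses $D$, then $w$ is the least
element of $\delta_\p(\cS)$, so $\cS$ misses $\Omega$.  This identifies
the new elements of the poset.

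Add them in order of increasing rank.  When $\cS$ is added, the
elements below it form $\Lk(\Omega'\cap\cS)$.  Those above it
correspond to the $J''\in\cT$ that contain $J'$ and meet $D$.  The map
$J''\mapsto J'\cup(J''\cap D)$ is a deformation retraction of this
poset onto the stated complex.
\end{proof}

If $\cT$ consists of all proper subsets of $J$, then $N$ is a simplex
unless $J'=J-D$, when it is the boundary of a simplex and has level
$|D|-1$.  Hence:
\begin{equation}
\label{eq-local-step}
\parbox{.82\textwidth}{if $\Lk(\Omega'\cap\cS)$ has level ${}\geq k$
for the residues $\cS$ of type $J-D$ in the lemma, then the step
attaches cells of dimension ${}\geq k+|D|-1$ to $\Lk(\Omega)$.}
\end{equation}

\section{Spherical residues}
\label{sec-spherical}

\noindent
The goal of this section is lemma~\ref{lem-half}, which bounds the
levels of the links.  Until then we fix a spherical $J\sset I$ and
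drop it from the notation.  For a subring $\cO$ of $\K$, let $Y(\cO)$
be the subcomplex of the building $\bF(\K)$ generated by the chambers
in $\bU(\cO)$.  Its simplices are the cosets in $\bU(\cO)$ of the
groups $\bU_{J'}(\cO)$ with $J'\subsetneq J$.  For a set $\tau$ of
vertex types, $Y(\cO)_\tau$ is the subcomplex spanned by the vertices
of those types.  By a \emph{semilocal ring} we will mean an
intersection of finitely many $R_\p$.

For fields and classical types, the next lemma is essentially due to
Abramenko \cite{Abramenko}, with an explicit constant.

\begin{lemma}
\label{lem-large}
There is a constant $q_0$, depending only on the type of $J$, with the
following property.  If $\cO$ is $\K$, or a semilocal ring whose
residue fields have at least $q_0$ elements, then $Y(\cO)$ contains an
apartment and every $Y(\cO)_\tau$ has level ${}\geq|\tau|$.
\end{lemma}

\begin{proof}
Let $d$ be the base chamber $1\in\bU$.  Let $O\sset\bU$ be the open
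subscheme of chambers $c$ that are opposite $d$ and such that the
apartment through $c$ and $d$ lies in $\bU$.  We claim $O$ is nonempty
in every characteristic.  The chambers $c$ opposite $d$ form an
irreducible variety.  Taking the chamber of the apartment at Weyl
distance $w$ from $d$ maps this variety onto a Schubert cell.  The
closure of the cell contains $d$, so the cell meets the open set
$\bU$.  Thus each $w$ imposes a nonempty open condition on $c$, proving
the claim.

The complement of $O$ is cut out by polynomials of bounded degree, and
so are its translates.  So any $m$ translates of $O$ have a common
point over any field that is large enough in terms of $m$.  By the
Chinese remainder theorem, for any $u_1,\dots,u_m\in\bU(\cO)$ there is
then a chamber $c$ opposite all of them, such that the $m$ apartments
through $c$ and the $u_i$ lie in $Y(\cO)$.  A union of apartments
through $c$ is shellable, by ordering the chambers by distance from
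$c$.  So its $\tau$-part has level ${}\geq|\tau|$ \cite{Bjorner}.  We have
shown that any $m$ chambers of $Y(\cO)$ lie in a subcomplex which is
generated by at most $m|W_J|$ chambers and whose $\tau$-part has level
${}\geq|\tau|$.

Now we contract the $(|\tau|-2)$-skeleton of $Y(\cO)_\tau$ to a vertex,
one dimension at a time.  We arrange for the cone on each $j$-simplex
to map into a subcomplex generated by at most $m_j$ chambers, with
$m_{-1}=1$.  The boundary of this cone is a $j$-sphere, mapping into a
subcomplex generated by at most $1+(j+1)m_{j-1}$ chambers.  So it can
be filled, with $m_j=|W_J|(1+(j+1)m_{j-1})$.  Only boundedly many
chambers are considered at any time, so a single $q_0$ suffices.
\end{proof}

With no hypothesis on the residue fields we have the following
substitute.  Calculations of this kind go back to \cite{Tits86} and
\cite{AH}.

\begin{lemma}
\label{lem-small}
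For any $\cO$, the complex $Y(\cO)$ is connected in types $A_3$, $B_3$
and $C_3$, and simply connected in types $A_5$ and $D_5$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be the direct limit of the groups $\bU_{J'}(\cO)$ with
$J'\subsetneq J$.  By Tits' lemma \cite{Tits86}, $Y(\cO)$ is connected
if $\tilde U\to\bU(\cO)$ is onto, and simply connected if it is an
isomorphism.  Recall that $\bU(\cO)$ is presented by its root elements,
subject to additivity and the Chevalley relations.

In $A_3$, the missing root elements are commutators of given ones.  In
$B_3$ and $C_3$ the same holds for the roots
$e_1+e_3=(e_1-e_2)+(e_2+e_3)$ and $e_1+e_2=(e_1-e_3)+(e_2+e_3)$.  The
last missing root group, for $e_1$ or $2e_1$, then comes from the
commutators of $x_{e_1-e_2}$ with $x_{e_2}$ or $x_{2e_2}$.

Next we treat $A_r$ for any $r\geq4$, with root elements $x_{ij}(a)$
for $0\leq i<j\leq r$.  The letters $j,k,m$ will denote indices other
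than $0$ and $r$.  In $\tilde U$ we have all relations that do not
involve both $0$ and $r$, and $x_{0j}$ commutes with $x_{kr}$ if $j<k$.
We claim these also commute if $j>k$, by induction on $j-k$.  Choose
$m\neq j,k$.  If $m<j$, then $x_{0j}$ is a commutator of $x_{0m}$ and
$x_{mj}$, and both commute with $x_{kr}$.  If $m>j$, then $x_{kr}$ is a
commutator of $x_{km}$ and $x_{mr}$, and both commute with $x_{0j}$.

Now put $y_j(a,b)=[x_{0j}(a),x_{jr}(b)]$.  For $j<k$, conjugating
$x_{jr}(bc)=[x_{jk}(b),x_{kr}(c)]$ by $x_{0j}(a)$ gives
$y_j(a,bc)=y_k(ab,c)$.  So $y_j(a,b)$ depends only on $ab$, and we call
it $x_{0r}(ab)$.  It commutes with each given root element, as one sees
by choosing $j$ different from that element's two indices.  Being a
central commutator, it is additive.  So all the relations hold.

Finally take $D_5$, with positive roots $e_i\pm e_j$ for $i<j$.  Use the
ordering $e_1>\dots>e_5>-e_5>\dots>-e_2$.  Let $u,u',u_0$ denote
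members of this list other than $e_1$, and write $v_u$ for
$x_{e_1-u}$.  A \emph{frame} consists of $e_1$ and one of $\pm e_j$ for
each $j>1$.  The differences of its members form an $A_4$ subsystem.
We will show that the relations of every frame hold in $\tilde U$,
defining the missing $v_u$ along the way.  We use descending induction
on the least member $u_0$ of the frame.

If $u_0=\pm e_5$ then the subsystem is standard.  Otherwise $u_0=-e_j$
with $j\leq4$.  The relations not involving $u_0$ hold in an earlier
frame, and those not involving $e_1$ hold in the standard $D_4$.  To
apply the result for $A_4$, it remains to check that $v_u$ commutes
with the root elements for $u'-u_0=e_j-(-u')$, when $u>u'>u_0$ are in
the frame.  If $-u'>u_0$, this is a relation of an earlier frame.  If
not, then $u'>e_j$, which forces $(u,u',u_0)=(e_2,e_3,-e_4)$, and the
relation holds in the standard $A_1\times A_3$.  So the frame's
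relations hold, with $v_{u_0}$ defined as a commutator of $v_u$ and
$x_{u-u_0}$ for any other member $u$.  Frames that differ in one sign
share such a $u$, so $v_{u_0}$ does not depend on the frame.

The only Chevalley relations left say that $v_u$ and $v_{-u}$ commute.
For $k>2$, conjugate $v_{e_2}(1)$ by the commuting elements
$x_{e_2-e_k}(a)$ and $x_{e_2+e_k}(b)$, in both orders.  This gives
$$
v_{e_2}(1)\,v_{-e_k}(\pm b)\,v_{e_k}(\pm a)\,v_{-e_2}(\pm ab)
=v_{e_2}(1)\,v_{e_k}(\pm a)\,v_{-e_k}(\pm b)\,v_{-e_2}(\pm ab).
$$
Corresponding signs agree, since they do so in $\bU(\cO)$.  So
$v_{e_k}$ and $v_{-e_k}$ commute.  Conjugating the relation
$[v_{e_2}(a),v_{-e_3}(b)]=1$ by $x_{e_2-e_3}(1)$ now shows that
$v_{e_2}$ and $v_{-e_2}$ commute.
\end{proof}

We will use Brown's criterion \cite{Brown} in its homotopical form
\cite{Witzel}.  Suppose a group acts on an $(m-1)$-connected complex,
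with cell stabilizers of type $F_\infty$, and that the complex is a
directed union of invariant subcomplexes with finite quotients.  Then
the group has type $F_m$ if and only if each of these subcomplexes lies
in another, in which all its spheres of dimension ${}<m$ are
null-homotopic.

The next lemma is the passage from finitely many primes to all of
them.  Contracting automorphisms were used to study coset complexes of
nilpotent groups in \cite{AH}.

\begin{lemma}
\label{lem-approximation}
Suppose $Y(\cO)$ has level ${}\geq k$ for every semilocal ring $\cO$.
Let $\Omega$ be defined by the least bound on a one-sided residue of
type $J$.  Then $\Lk(\Omega)$ has level ${}\geq k$.
\end{lemma}

\begin{proof}
For a positive integer $f$, let $\sigma_f$ be the automorphism
$x_\alpha(a)\mapsto x_\alpha(f^{{\rm ht}\,\alpha}a)$ of $\bU(\K)$.  The
complex $Y(\K)_\tau$ has level ${}\geq|\tau|$ by lemma~\ref{lem-large}.
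It is the directed union of the subcomplexes
$\sigma_f^{-1}Y(\cO_\K)_\tau$, on each of which $\bU(\cO_\K)$ acts with
finite quotient.  This group and all its subgroups are finitely
generated nilpotent, so they have type $F_\infty$.  By Brown's criterion
there is an $f$ such that
\begin{equation}
\label{eq-contract}
\parbox{.82\textwidth}{for every $\tau$, each sphere of dimension
${}\leq|\tau|-2$ in $\sigma_fY(R)_\tau$ is null-homotopic in
$Y(R)_\tau$.}
\end{equation}
(The criterion gives this for $\cO_\K$.  It follows for $R$ because
$Y(R)$ is an increasing union of images of $Y(\cO_\K)$ under diagonal
automorphisms, which commute with $\sigma_f$.)

By lemma~\ref{lem-reduction}(b), we have
$\Omega=\bU(\K)\cap\bigcap_\p g_\p\bU(R_\p)$.  Replacing $f$ by a
multiple, we may suppose that the set $P$ of primes dividing $f$
contains every $\p$ with $g_\p\neq1$, and also some $\p$ with $g_\p=1$.
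Put
$$
\cO=\bigcap_{\p\in P}R_\p,\qquad
\Omega'=\bigcap_{\p\in P}g_\p\bU(R_\p),\qquad
\Lambda=\bU(R[1/f]).
$$
Give $\bU(\K)$ the topology defined by the primes in $P$.  Then
$\Omega'$ is an open subset of $\bU(\K)$, the subgroup $\Lambda$ is
dense, and $\Omega=\Omega'\cap\Lambda$.  By weak approximation, there is
a $g\in\bL^{\rm ad}(\K)$ with $g_\p^{-1}g$ integral and congruent to $1$
at each $\p\in P$.  Then $\Omega'=g\bU(\cO)$, so $\Lk(\Omega')$ has level
${}\geq k$.  In particular $\Omega'$, and hence $\Omega$, is nonempty.

Consider a sphere of dimension ${}\leq k-2$ in a finite subcomplex $Z$
of $\Lk(\Omega)$.  It is null-homotopic in some finite subcomplex
$Z'\supseteq Z$ of $\Lk(\Omega')$.  So it suffices to construct a map
$Z'\to\Lk(\Omega)$ that is the identity on $Z$.

For each simplex $\rho$ of $Z'$, choose a chamber $u_\rho\in\Omega'$
containing it, with $u_\rho\in\Omega$ if $\rho$ is in $Z$.  The subgroups
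$K_m=\sigma_f^m\bU(\cO)$ form a basis of neighborhoods of $1$.  Let
$N_m(\rho)$ be the complex consisting of those faces of the chambers in
$\Lambda\cap u_\rho K_m$ whose vertex types lie in the type $\tau$ of
$\rho$.  These complexes have three properties.

First, $N_m(\rho)\sset\Lk(\Omega)$ for large $m$, since $\Omega'$ is
open.  Second, for any $\lambda$ in the nonempty set
$\Lambda\cap u_\rho K_m$ we have
$N_m(\rho)=\lambda\sigma_f^mY(R)_\tau$.  So by \eqref{eq-contract},
spheres of dimension ${}<\dim\rho$ in $N_{m+1}(\rho)$ are null-homotopic
in $N_m(\rho)$.  Third, if $\rho'$ is a face of $\rho$ and $m$ is given,
then $N_{m'}(\rho')\sset N_m(\rho)$ for large $m'$.  To see this, write
$u_\rho=u_{\rho'}v$ with $v\in\bU_{J'}(\K)$, where $J'$ is the
complement of the type of $\rho'$.  Approximate $v$ by
$v'\in\bU_{J'}(R[1/f])$.  Right multiplication by $v'$ does not change
the relevant faces of a chamber, and it carries
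$\Lambda\cap u_{\rho'}K_{m'}$ into $\Lambda\cap u_\rho K_m$ if $v'$ is
close to $v$ and $m'$ is large.

Choose large integers $m_j$, starting with $j=\dim Z'$ and working
down, so that $N_{m_{\dim\rho'}}(\rho')\sset N_{m_{\dim\rho}+1}(\rho)$
for every proper face $\rho'$ of every $\rho$.  By the second property,
we can define our map one skeleton at a time, sending each $\rho$ into
$N_{m_{\dim\rho}}(\rho)$.  We may use the identity on $Z$, because
$\rho$ lies in every $N_m(\rho)$ when $u_\rho\in\Lambda$.
\end{proof}

From now on we assume the hypotheses of theorem~\ref{thm-main}.  We take
$q_0$ to be the largest of the constants in lemma~\ref{lem-large}, over
all spherical types of rank ${}\leq n$.

\begin{lemma}
\label{lem-half}
Let $\Omega$ be defined by a bound on a residue $\cR$ of type $J$, where
$|J_+|,|J_-|\leq n$.  Then $\Lk(\Omega)$ has level ${}\geq|J|/2$.  If
{\rm(iii)} holds and $\cR$ is one-sided, then it has level ${}\geq|J|$.
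\end{lemma}

\begin{proof}
We use induction on $|J|$, the case $|J|=0$ being vacuous.  Put
$k=\lceil|J|/2\rceil$.  By \eqref{eq-local-step}, a step attaches cells
of dimension at least
$$
\bigl\lceil(|J|-|D|)/2\bigr\rceil+|D|-1.
$$
This is always ${}\geq k-1$.  It is ${}\geq k$ if $|J|$ is even or
$|D|\geq2$.

If $|J|$ is even, enlarge the bound to the greatest one.  The result is
a spherical building of rank $|J|$, which has level ${}\geq|J|$ by the
Solomon--Tits theorem.  So $\Lk(\Omega)$ has level ${}\geq k$.

Now suppose $|J|$ is odd.  Enlarging a bound preserves level
${}\geq k$, so we need only treat the least bound.  If $\cR$ is
one-sided and $J$ is connected, we use lemma~\ref{lem-approximation}.
Its hypothesis is trivial in rank $1$, and otherwise holds by
lemma~\ref{lem-small} in cases (i) and (ii), and by
lemma~\ref{lem-large} in case (iii).  If $\cR$ is one-sided and $J$ is
disconnected, then $\Omega$ is a product of two sets of the same kind
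and smaller rank.  So $\Lk(\Omega)$ is a join, and we use induction.

There remains the case $\cR=\cR_+\times\cR_-$ with $J_+$ and $J_-$ both
nonempty.  Let $w_\p$ be the least element of $\delta_\p(\cR)$.  By the
subword property, $W_{J_+}w_\p$ and $w_\p W_{J_-}$ are closed downward
in this double coset.  So
$$
\cI_\p=W_{J_+}w_\p\cap w_\p W_{J_-}
$$
defines a bound.  Every element of $\cI_\p$ except $w_\p$ has a descent
in $J_+$ and a descent in $J_-$.  So the steps from the least bound to
$\cI$ all have $|D|\geq2$, and it suffices to show that
$\Lk(\Omega(\cI))$ has level ${}\geq k$.  The condition
$\delta_\p(c_+,c_-)\in W_{J_+}w_\p$ depends only on $c_-$, and the
condition $\delta_\p(c_+,c_-)\in w_\p W_{J_-}$ depends only on $c_+$.
Therefore $\Omega(\cI)=\Omega_+\times\Omega_-$, where each factor is
defined by a bound on a one-sided residue.  Its link is homotopy
equivalent to $\Lk(\Omega_+)*\Lk(\Omega_-)$, which has level
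${}\geq|J_+|/2+|J_-|/2$ by induction.

For the last assertion, lemmas~\ref{lem-large}
and~\ref{lem-approximation} treat the least bound.  By induction and
\eqref{eq-local-step}, each step attaches cells of dimension
${}\geq|J|-1$, and this preserves level ${}\geq|J|$.
\end{proof}

\section{Proofs of the theorems}
\label{sec-proofs}

\noindent
Let $\Omega_0\sset\cC$ be the set of pairs that are opposite over $\K$
and modulo every prime.  It is defined by the least bound on $\cC$.  Let
$\cT$ be the family of types with $|J_+|,|J_-|\leq n$, and put
$X=X(\Omega_0)$.

\begin{theorem}
\label{thm-connected}
$X$ is $(n-2)$-connected.
\end{theorem}

\begin{proof}
The poset of spherical residues of a building is contractible
\cite{Davis}.  It is obtained from the poset of residues of rank
${}\leq n$ by coning off spherical buildings of rank ${}>n$.  So the
latter poset is $(n-1)$-connected.  The same follows for $X(\cC)$, which
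is a product of two such posets.

Now consider any step on the way from $\Omega_0$ to $\cC$.  The added
element of $W$ is not $1$, so $D$ has nonempty parts $D_+$ and $D_-$ in
both copies of $I$.  Suppose the residue $\cS$ in
lemma~\ref{lem-descent} has ranks $a$ and $b$ on the two sides.  Then $N$
is the join of the $(n-a-1)$-skeleton of the simplex on $D_+$ with the
$(n-b-1)$-skeleton of the simplex on $D_-$.  So it has level
${}\geq2n-a-b$.  By lemma~\ref{lem-half}, the cells attached have
dimension at least
$$
(a+b)/2+2n-a-b\geq n.
$$
Therefore $X$ has level ${}\geq n$.
\end{proof}

Next we find the stabilizers.  For $J\in\cT$, let $\cR_J$ be the residue
of type $J$ through $x_0$, and put $M=J_+\cap J_-$.  Let $\bN^+$ be the
unipotent group with roots $\Phi^+_{J_-}-\Phi_M$, and $\bN^-$ the one
with roots $\Phi^-_{J_+}-\Phi_M$.  A root $\alpha$ of the first kind and
a root $\beta$ of the second form a prenilpotent pair: the longest
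element of $W_{J_+}$ makes both positive, and that of $W_{J_-}$ makes
both negative.  Their root groups commute, because positive combinations
of $\alpha$ and $\beta$ have coefficients of both signs.  We define
$$
\bH_J=\bL_M\ltimes(\bN^+\times\bN^-).
$$
Then $\bH_J(\K)$ is a subgroup of $G$ that preserves $\cR_J$, and
$\bH_J(R_\p)\sset G_\p$.

\begin{lemma}
\label{lem-transitive}
Let $\cO$ be $\K$ or some $R_\p$, or let $\cO=R=\Z$.  Then $\bH_J(\cO)$
is transitive on the points of $\cR_J$ where $\delta_\q=1$ for all primes
$\q$ of $\cO$, including $0$.  The stabilizer of $\cR_J$ is $\bH_J(\K)$
in $G$, and $\bH_J(R_\p)$ in $G_\p$.
\end{lemma}

\begin{proof}
Let $(c_+,c_-)$ be such a point.  For each $\q$, the element
$\delta_\q(c_+,B^-)$ lies in $W_{J_+}$ because $c_+$ is in the standard
$J_+$-residue.  It lies in $W_{J_-}$ because $\delta_\q(c_+,c_-)=1$.  So it
lies in $W_M$.  This says that $c_+$ is an $\cO$-point of the open
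$\bN^-\bL_M$-orbit in the flag scheme of $\bL_{J_+}$.  That orbit is the
product of $\bN^-$ with the flag scheme of $\bL_M$.  Since $\cO$ is a
principal ideal domain, $\bN^-(\cO)\bL_M(\cO)$ is transitive on its
$\cO$-points.  So we may suppose $c_+=B^+$.  Then $c_-$ is an $\cO$-point
of the big cell of $\bF_{J_-}$, and $\bU_{J_-}(\cO)$ is transitive on
these.  The last assertion follows from transitivity, together with
$B^+\cap B^-=\bT(\K)$ and \eqref{eq-torus}.
\end{proof}

\begin{lemma}
\label{lem-stabilizers}
$\bH_J(R)$ has type $F_\infty$.
\end{lemma}

\begin{proof}
Write $\bN=\bN^+\times\bN^-$.  If $R=\cO_\K$ or $\bN=1$, this is the
theorem of Borel and Serre \cite{BS73}\cite{BS76}.  Otherwise write
$R=\cO_\K[1/s]$ with $s\in\cO_\K$.  Let $\mu_\pm$ be the sum of the
fundamental coweights of $\Phi_{J_\pm}$ at the nodes outside $M$.  It is
a nonnegative combination of simple coroots in $J_\pm$, so it is
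nonpositive on the simple roots outside $J_\pm$.  Therefore a positive
multiple of $\mu_--\mu_+$ is a cocharacter $\mu$ of $\bT$, central in
$\bL_M$ and positive on all roots of $\bN$.

Let $\bL'$ be the derived group of $\bL_M$.  The subgroup
$$
\bigl(\bL'(R)\times\langle\mu(s)\rangle\bigr)\ltimes\bN(R)
$$
is normal in $\bH_J(R)$, with finitely generated abelian quotient.  It
acts cocompactly on the product of the Bruhat--Tits buildings of $\bL'$
at the primes dividing $s$.  The stabilizers are commensurable with
$(\bL'(\cO_\K)\times\langle\mu(s)\rangle)\ltimes\bN(R)$.  This is an
ascending HNN extension of the arithmetic group
$\bL'(\cO_\K)\ltimes\bN(\cO_\K)$, so it has type $F_\infty$.  The lemma
follows from Brown's criterion.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
By theorem~\ref{thm-connected} and Brown's criterion, it suffices to show
that $G_A(R)$ acts on $X$ with finite quotient and with stabilizers of
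type $F_\infty$.  A simplex of $X$ is a chain of residues through some
point of $\Omega_0$, and its stabilizer is that of its smallest member.

Since $X$ is connected, any two points of $\Omega_0$ are joined by a
sequence in $\Omega_0$ whose consecutive terms share a residue with type
in $\cT$.  So lemma~\ref{lem-transitive} shows that
$\Omega_0\sset G_\p x_0$ for every $\p$.  Given $x\in\Omega_0$, write
$x=gx_0$ with $g\in G$.  Then $g\in G_\p t_\p$ for some
$t_\p\in\bT(\K)$, and we may take $t_\p=1$ for almost all $\p$.  The
family $(t_\p)$ defines an element of
$$
\Bigl(\bigoplus_\p\bT(\K)/\bT(R_\p)\Bigr)\Big/\bT(\K).
$$
This group is a power of the class group of $R$, hence finite.  Suppose
$x'=g'x_0$ yields the same element.  After multiplying $g'$ on the right
by an element of $\bT(\K)$, we have $g'\in G_\p t_\p$ for all $\p$.  So
$g'g^{-1}$ lies in $G_A(R)$ and carries $x$ to $x'$.  This proves that the
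quotient is finite.

By lemma~\ref{lem-transitive}, the stabilizer of $g\cR_J$ in $G_A(R)$ is
conjugate to
$$
\{h\in\bH_J(\K):t_\p ht_\p^{-1}\in\bH_J(R_\p)\hbox{ for all }\p\}.
$$
This is commensurable with $\bH_J(R)$, so lemma~\ref{lem-stabilizers}
finishes the proof.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor-E10}]
Take $R=\Z$ and $n=3$, so that $X$ is simply connected.  By connectivity
and lemma~\ref{lem-transitive}, the groups $\bH_J(\Z)$ generate a group
transitive on $\Omega_0$.  The stabilizer of $x_0$ in $G_A(\Z)$ is
$\bT(\Z)$, so they generate $G_A(\Z)$.  In particular
$\G_A(\Z)\to G_A(\Z)$ is onto.  The residues $\cR_J$ span a contractible
strict fundamental domain in $X$, so $G_A(\Z)$ is the direct limit of the
$\bH_J(\Z)$.

For a spherical diagram, Tits' relations present the Chevalley group
over $\Z$; see \cite{Behr}, \cite{HR} and \cite{Milnor}.  So $\bH_J(\Z)$
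is presented by those of Tits' relations that involve only $\bT(\Z)$ and
its own root groups.  (The extra relations needed for $\bN^\pm$ are
Chevalley relations of prenilpotent pairs.)  Thus the $\bH_J(\Z)$ map
compatibly to $\G_A(\Z)$, and this gives an inverse homomorphism.  For
the assertions about $E_{10}$, apply theorem~\ref{thm-main}(ii) with
$n=6$ and theorem~\ref{thm-main}(iii) with $n=8$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-Borel}]
Repeat the proof of theorem~\ref{thm-connected} in the one-sided residue
$\{B^+\}\times\Delta_-$, using the last assertion of
lemma~\ref{lem-half}.  A residue of rank $a$ now contributes cells of
dimension ${}\geq a+(n-a)=n$.  So the complex defined by the least bound
is $(n-2)$-connected.  The points satisfying this bound in the standard
$J$-residue form one $\bU_J(R)$-orbit.  By connectivity, $B_A(R)$ is
transitive on the points satisfying the bound, and is generated by
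$\bT(R)$ and the $\bU_J(R)$ with $|J|\leq n$.  The stabilizers are the
groups $\bT(R)\bU_J(R)=\bH_{(\emptyset,J)}(R)$.  So $B_A(R)$ has type
$F_{n-1}$.

Now suppose $J\sset I$ is nonspherical and $|J|=n+1$.  Let $B'$ be the
subgroup generated by $\bT(R)$ and the $\bU_{J'}(R)$ with
$J'\subsetneq J$.  The retraction of $B^+$ that kills the root groups
outside $\Phi_J$ carries $B_A(R)$ onto $B'$.  Retracts inherit type
$FP_n$, so it suffices to show that $B'$ does not have this type.

Work in the standard one-sided residue of type $J$, and let $Z$ be the
link of the least bound.  As above, $Z$ is $(n-2)$-connected, and $B'$ acts
on it with finite quotient and stabilizers of type $F_\infty$.  If $B'$ had
type $FP_n$, then $H_{n-1}(Z)$ would be a finitely generated $B'$-module.
Let $Z_l$ be the link of the bound in which $\cI_0$ consists of the
elements of length ${}\leq l$, and $\cI_\p=W_J$ for all $\p\neq0$.  These
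complexes are $B'$-invariant.  Their union $Z_\infty$ is the poset of
spherical residues of a building of type $J$, so it is contractible.  Hence
$H_{n-1}(Z)\to H_{n-1}(Z_l)$ would vanish for some $l$.

On the other hand, the joins coned off in lemma~\ref{lem-descent} are now
contractible or wedges of $(n-1)$-spheres.  So every step attaches only
$n$-cells, and $H_{n-1}(Z)\to H_{n-1}(Z_l)$ is onto.  Since $W_J$ is
infinite, there is a step after $Z_l$.  It cones off the join of a sphere
with the complex $Y(\K)$ of type $J-D$.  The latter contains an apartment
by lemma~\ref{lem-large}, so at least one $n$-cell is attached.  Therefore
$H_{n-1}(Z_l)\cong H_n(Z_\infty,Z_l)\neq0$, a contradiction.
\end{proof}

\section{Other cases}
\label{sec-other}

\noindent
Theorem~\ref{thm-main} falls short of the natural statement, which is that
$G_A(R)$ has type $F_{n-1}$ for every $n$-spherical $A$ and every $R$.  The
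hypotheses (i)--(iii) were used only in lemma~\ref{lem-half}, and only
through the following fact: for connected spherical $J$ of odd rank
$2j-1\leq n$, the complex $Y(\cO)$ has level ${}\geq j$ for every semilocal
ring $\cO$.  So the conclusion holds whenever this is known.

For instance, simple connectivity in types $B_5$ and $C_5$ would remove the
words ``simply laced'' from (ii).  And $E_{10}(\Z)$ would have type $F_7$ if
$Y(\cO)$ were $2$-connected in types $A_7$, $D_7$ and $E_7$.  We have not
decided whether it is.  This last question concerns only finite-dimensional
unipotent groups, and by lemma~\ref{lem-large} only rings with a small
residue field.

We also do not know the exact finiteness length of $G_A(R)$ itself.  For an
untwisted affine diagram with $n+1$ nodes over a finite field it is $2n-1$
\cite{Witzel}, so there may be room above $n-1$.  The obstacle in our
argument is the two-sided case of lemma~\ref{lem-half}.  When $J_+=J_-$, the
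stabilizers there include congruence subgroups of the reductive group
$\bL_{J_+}(R)$, and the contracting automorphisms used in
lemma~\ref{lem-approximation} have no analogue for these.

\end{document}
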